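# Inter-Channel Pauli Exclusion beyond the Mean Field in the Three-Hyperfine-Species Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ultracold Fermi gas near a Feshbach resonance whose two channels share one hyperfine species. Pauli exclusion between the channels has so far been treated in the mean-field or ladder approximation. We obtain its leading effect without that approximation, at any fixed resonance width. The effect is of order $(E_F/\eta)^{1/2}$, where $E_F$ is the Fermi energy and $\eta$ the Zeeman splitting of the channels. It is a contact repulsion between the shared atom and the closed-channel molecule, with scattering length $1.18\,\hbar/\sqrt{m\eta}$. For a narrow resonance we give explicit corrections to the energy, the closed-channel density, the gap and the transition temperature. Mean-field theory overestimates the energy correction in the crossover by a factor 2.26. It also misses exchange terms of the same order as those it keeps. These reverse the sign of the gap correction in part of the crossover, and cancel the Pauli suppression of $T_c$ at large detuning. We briefly discuss the sound mode.

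## I. Introduction

Close to a Feshbach resonance, two slow atoms scatter with the amplitude [1]

$$f(k)=-\frac{1}{a_s^{-1}+R^*k^2+ik},\tag{1}$$

where $a_s$ is tunable and $R^*$ is inversely proportional to the resonance width. In a Fermi gas the closed channel is nearly empty if $k_FR^*\ll1$. If $k_FR^*\gtrsim1$ it can hold a finite fraction of the atoms. Its molecule is then usually described as a point boson [2,3].

That description is incomplete when the channels have a hyperfine species in common, because open-channel atoms then block states that the molecule needs. Parish *et al.* [4] and Bruun, Jackson and Kolomeitsev [5] drew attention to this effect. Zhu and Leggett [6] studied it in the narrow-resonance crossover by expanding the mean-field equations. They quote corrections of order $E_F/\eta$, use an expansion parameter of order $(E_F/\eta)^{1/2}$, and leave two coefficients to be calibrated by experiment. The same Hamiltonian describes a Rabi-driven Fermi gas, for which Bleu, Mulkerin and co-workers [7,8] solved the BCS equations and the Thouless criterion without expanding. All these treatments remain at the mean-field or ladder level.

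There is reason to go further. In a polarized two-species gas on the BEC side, the mean field gives only the Born approximation to atom–dimer scattering, and the exact scattering length must be used instead [9,10]. Those works have no conversion between channels. Here we keep the conversion to all orders, and find three results.

1. At any fixed $k_FR^*$, the leading Pauli correction to the energy is a known coefficient times one local correlation function of the point-boson model, Eq. (15).
2. At a narrow resonance, an exchange term absent from the mean field changes the gap at leading order, Eq. (23).
3. On the BCS side, the exclusion multiplies $T_c$ by $\exp[-0.295\,k_F^2R^*a_cF]$, Eq. (26). Here $a_c$ is the size of the closed-channel molecule, and $F$ falls from 1 to 0 as the detuning grows. The ladder result is $\exp[-\tfrac23k_F^2R^*a_c]$, independent of detuning.

The derivations are controlled asymptotic expansions in the usual sense of diagrammatic many-body theory. We do not claim mathematically rigorous bounds on the remainders.

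Section II defines the model, and Sec. III gives the mean-field values for comparison. Section IV derives the general result. Section V evaluates it for a narrow resonance, and Sec. VI treats the sound mode. We conclude in Sec. VII. A three-body check and the integrals are in the Appendices.

## II. Model and notation

We set $\hbar=m=k_B=1$ and write $\int_{\mathbf p}=\int d^3p/(2\pi)^3$. The open channel is the pair $(a,b)$ and the closed channel is $(a,c)$. The Hamiltonian of Ref. [6] is

$$H=\int d^3r\Big[\sum_j\psi_j^\dagger\big(-\tfrac12\nabla^2+\eta_j\big)\psi_j-P^\dagger\tilde UP\Big],\qquad P=\begin{pmatrix}\psi_b\psi_a\\ \psi_c\psi_a\end{pmatrix},\tag{2}$$

with $\eta_a=\eta_b=0$ and $\eta_c=\eta$. The densities obey $n_a=n_b+n_c=n=k_F^3/6\pi^2$, and $E_F=k_F^2/2$.

We first take a resonance without background scattering,

$$\tilde U=U_0\,\mathbf s\mathbf s^{T},\qquad \mathbf s=\begin{pmatrix}\sin\theta\\ \cos\theta\end{pmatrix},\qquad \frac1{U_0}=\int_{\mathbf p}\frac1{p^2}-\frac1{4\pi a_0}.\tag{3}$$

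General $\tilde U$ is treated in Sec. IV C. A rotation of $(\psi_b,\psi_c)$ turns this model into the two-species contact gas, a free third species and a bounded one-body term. Its zero-range limit is therefore stable, since the energy of $N+M$ equal-mass fermions with contact interactions is bounded below by a constant times $N+M$ [11].

Define

$$\kappa=\frac1{a_c}=\sqrt\eta,\qquad R^*=\frac{a_c}2\cot^2\theta,\qquad g^2=\frac{4\pi}{R^*},\qquad g_c^2=8\pi\kappa .\tag{4}$$

Then $g/g_c=\tan\theta$. A Hubbard–Stratonovich field $d$ replaces the interaction exactly by

$$\frac{g^2+g_c^2}{U_0}\,\bar dd+\big[\bar d\,(g\psi_b+g_c\psi_c)\psi_a+\text{c.c.}\big].\tag{5}$$

Summing the two-body bubbles gives the vacuum propagator of $d$. At frequency $\omega$ and momentum $q$, with $E=\omega-q^2/4$,

$$\begin{aligned}D^{-1}(E)&=2\kappa\big(\kappa-\sqrt{\kappa^2-E}\big)-\delta-\frac{\sqrt{-E}}{R^*}\\&=E-\delta-\frac{\sqrt{-E}}{R^*}+O(E^2/\eta),\end{aligned}\tag{6}$$

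where $\delta=2\eta-(g^2+g_c^2)/4\pi a_0$ is the detuning. The open-channel $T$ matrix $g^2D$ reproduces Eq. (1) with $a_s=-1/R^*\delta$.

The dimensionless parameters are

$$\zeta=k_Fa_c=\Big(\frac{2E_F}\eta\Big)^{1/2},\qquad \gamma=\frac1{k_FR^*},\qquad x=\frac\delta{2E_F}.\tag{7}$$

We expand in $\zeta$ at fixed $\gamma$ and $x$.

To isolate the effect of the shared species, we compare with a four-species model, as studied in Ref. [12]. Its closed channel is $(a',c)$, where $a'$ is a new species, $n_{a'}=n_c$, and $a'$ and $c$ each have Zeeman energy $\eta/2$. The two models have identical two-body physics. The *Pauli correction* to a quantity $X$ is $X^{(3)}-X^{(4)}$, the difference between its values in the two models at the same $n$.

## III. Mean-field result

Take $d=d_0$ uniform, and put $n_d=d_0^2$, $\Delta_1=gd_0$, $\Delta_2=g_cd_0$ and $\xi_k=k^2/2-\mu$. The fermions contribute $-\int_{\mathbf k}w_k$ to the grand potential, where $w_k$ is the largest root of

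$$w=\frac{\Delta_1^2}{w+2\xi_k}+\frac{\Delta_2^2}{w+2\xi_k+\eta}.\tag{8}$$

In the four-species model $w_k$ is the sum of the two roots obtained by keeping one term at a time.

Let $E_k=(\xi_k^2+\Delta_1^2)^{1/2}$ and $v_k^2=1-u_k^2=(1-\xi_k/E_k)/2$. To first order in $\Delta_2^2$, the energy densities differ by

$$e^{(3)}-e^{(4)}=\Delta_2^2\int_{\mathbf k}\Big[\frac1{2\xi_k+\eta}-\frac{u_k^2}{E_k+\xi_k+\eta}\Big]\simeq\frac{\Delta_2^2}{\eta}\int_{\mathbf k}v_k^2=8\pi a_c\,n_on_d ,\tag{9}$$

where $n_o$ is the open-channel density per species. The molecular level is thus raised by $8\pi a_cn_o$. This is the leading part of the shift $-\lambda_1$ of Ref. [6].

On the BCS side, $\ln T_c=-(\delta-2E_F)/\nu g^2+\text{const}$, with $\nu=k_F/2\pi^2$. The same shift gives

$$\ln\frac{T_c^{(3)}}{T_c^{(4)}}\bigg|_{\rm MF}=-\frac{8\pi a_cn}{\nu g^2}=-\frac23k_F^2R^*a_c .\tag{10}$$

This is also the small-$\zeta$ limit of the Pauli term in the Thouless criterion of Ref. [8].

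## IV. Beyond the mean field

### A. Separation of scales

Consider the full diagrammatic series generated by Eq. (5), with the two-body bubbles summed into $D$. Call a line *soft* if its momentum and energy are of order $k_F$ and $E_F$, and *hard* if its energy denominator is of order $\eta$. A $c$ line is always hard. The Fermi seas and the condensate affect only soft lines.

We use the standard expansion by regions [13]. Each connected hard part of a diagram is expanded in the soft momenta entering it. It thereby becomes a local vertex whose coefficient is a vacuum quantity.

Let such a part have $N$ soft legs, $I$ internal lines and $M$ vertices, of which $M_b$ carry the coupling $g$. It has $L=I-M+1$ loops, and $3M=2I+N$. The factors are:

- $\kappa^5$ for each loop;
- $\kappa^{-2}$ for each line;
- $\kappa^{1/2}$ for each $g_c$;
- $\kappa^{1/2}(4\pi\gamma\zeta)^{1/2}$ for each $g$.

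The total power of $\kappa$ is $5L-2I+M/2=5-3N/2$, and each soft leg scales as $k_F^{3/2}$. With $j$ gradients, counting a time derivative or a factor $\delta$ as two, the vertex contributes to the energy density at order

$$k_F^5\;\zeta^{\,3N/2-5+j}\,(\gamma\zeta)^{M_b/2},\tag{11}$$

up to logarithms. The number of loops has dropped out. The mean field therefore keeps one of infinitely many diagrams of equal order.

The vertices fall into three classes.

1. Vertices involving only two atoms are already contained in Eq. (6). They depart from the point-boson form at order $\zeta^2$, equally in both models.
2. Vertices with $N\ge5$ are of order $\zeta^{5/2}$ or smaller.
3. The remaining vertices have $N=4$, and are of order $\zeta$ only if $j=M_b=0$. Any $b$ leg requires $M_b\ge2$. This leaves only $a$–$d$ and $d$–$d$ scattering.

The counting needs the summed hard diagrams to be finite. This rests on the standard property that equal-mass two-species fermions have no Efimov effect and bind no cluster other than the dimer. It is well established for three and four atoms [14,15]. Balanced clusters of any size are excluded in Ref. [11]. For the other clusters we assume it, as is usual.

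### B. The leading Pauli correction

Through order $\zeta$, the three-species model is therefore equivalent to

$$H_{\rm eff}=H_0+\int d^3r\Big[g_{ad}\,\psi_a^\dagger d^\dagger d\,\psi_a+\tfrac12g_{dd}\,d^\dagger d^\dagger dd\Big],\tag{12}$$

where $H_0$ is the point-boson model,

$$H_0=\int d^3r\Big[-\tfrac12\sum_{j=a,b}\psi_j^\dagger\nabla^2\psi_j+d^\dagger\big(\delta_0-\tfrac14\nabla^2\big)d+g\big(d^\dagger\psi_b\psi_a+\text{h.c.}\big)\Big].\tag{13}$$

The bare detuning $\delta_0$ is fixed by the second line of Eq. (6). Contact terms like those in Eq. (12) are familiar as free parameters of atom–molecule models [2]. Here they are determined.

A hard diagram with $M_b=0$ has no $b$ line, and its molecule propagator is $[2\kappa(\kappa-\sqrt{\kappa^2-E})]^{-1}$. These are exactly the diagrams of the two-species $(a,c)$ gas with scattering length $a_c$. Their sums are its threshold atom–dimer and dimer–dimer amplitudes [14,15]. The reduced masses are $2/3$ and $1$, so

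$$g_{ad}=3\pi a_{ad},\quad a_{ad}=1.18\,a_c;\qquad g_{dd}=2\pi a_{dd},\quad a_{dd}=0.60\,a_c .\tag{14}$$

The tree diagram alone gives $g_c^2/\eta=8\pi a_c$, which is the mean-field coefficient in Eq. (9). Appendix A recovers $g_{ad}$ directly from the exact three-body equation.

In the four-species model $g_{dd}$ is the same. But an $a$ leg can now attach only to a $g$ vertex, so there is no $g_{ad}$ at order $\zeta$. First-order perturbation theory gives

$$\boxed{\,e^{(3)}-e^{(4)}=3\pi a_{ad}\,C,\qquad C=\langle\psi_a^\dagger d^\dagger d\,\psi_a\rangle_0\,}\tag{15}$$

Here $C$ is evaluated in the ground state of $H_0$, to all orders in $g$. The remainder is $O(\zeta^2)\,nE_F$, up to logarithms.

The quantity $C$ needs no cutoff. The operator annihilates states of fewer than three atoms, so a subdiagram containing it has $N\ge4$ legs. Its degree of divergence is $6-3N/2-M_b/2$, which is negative for every loop correction. Since $C\ge0$, the leading correction never lowers the energy.

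### C. General interaction

Now allow a general $\tilde U$, with range and background scattering length $a_{\rm bg}$ at most of order $a_c$. Suppose that the atom–molecule scattering lengths are also of this order and that losses are negligible.

The counting is unchanged, except that $b$ can scatter from $a$ inside a hard part at no cost in $\zeta$. Two more vertices then appear at order $\zeta$. The $a$–$b$ vertex is common to both models. The $b$–$d$ vertex, with scattering length $a_{bd}$, occurs only with three species.

Since $H_0$ is symmetric between $a$ and $b$, Eq. (15) holds with $a_{ad}\to a_{ad}+a_{bd}$. The number 1.18 applies when the closed-channel molecule is much larger than the range of the force.

## V. The narrow resonance

We return to Eq. (3) and take $\gamma\ll1$, with no condition on $\zeta/\gamma$. The formulas below have relative errors that vanish as $\zeta,\gamma\to0$ at fixed $x\neq0,1$.

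To first order in $g$, the equation of motion of an uncondensed molecule is solved by

$$d_{\mathbf q}=g\int_{\mathbf p}\mathcal D(\mathbf p,\mathbf q-\mathbf p)\,\psi_{b,\mathbf q-\mathbf p}\,\psi_{a,\mathbf p},\qquad \mathcal D(\mathbf p,\mathbf p')=\frac1{|\mathbf p-\mathbf p'|^2/4-\delta}.\tag{16}$$

In diagrams, this molecule line is retarded. A loop closed by an atom line therefore picks out the occupied states on shell, and Eq. (16) may be used inside such a loop.

### A. Energy and closed-channel density

For $0<x<1$ and $g\to0$, two Fermi seas of density $n_o=k_o^3/6\pi^2$ coexist with a condensate of density $n_d=n-n_o$. The energy density is

$$e=\tfrac35k_o^2n_o+\delta n_d+g_{ad}n_on_d+\tfrac12g_{dd}n_d^2 .\tag{17}$$

It is stationary when

$$k_o^2=\delta+g_{ad}(n_o-n_d)+g_{dd}n_d .\tag{18}$$

At zeroth order $k_o=k_F\sqrt x$, and the open-channel fraction is $y\equiv n_o/n=x^{3/2}$. Hence $C=n_on_d$ and

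$$\frac{e^{(3)}-e^{(4)}}{nE_F}=\frac{k_Fa_{ad}}\pi\,y(1-y)=0.531\Big(\frac{E_F}\eta\Big)^{1/2}y(1-y).\tag{19}$$

The mean-field value is larger by $8a_c/3a_{ad}=2.26$. Linearizing Eq. (18) gives

$$\frac{n_d^{(3)}-n_d^{(4)}}n=\frac{3k_Fa_{ad}}{4\pi}\sqrt x\,(1-2y).\tag{20}$$

Outside this interval, one of the two channels is only virtually occupied. For $x<0$, $C=n\,n_o$ with $n_o=ng^2\int_{\mathbf p}(p^2+|\delta|)^{-2}$. For $x>1$ we insert Eq. (16) into $C$ and apply Wick's theorem. The results are

$$C=\begin{cases}\dfrac{n^2}{2R^*\sqrt{|\delta|}},&x<0,\\[3mm] \dfrac{g^2}2\displaystyle\int_{p_1,p_2,p_3<k_F}\big[\mathcal D(\mathbf p_1,\mathbf p_3)-\mathcal D(\mathbf p_2,\mathbf p_3)\big]^2,&x>1.\end{cases}\tag{21}$$

For $x>1$ the correction is thus of order $\gamma\zeta$. The mean-field expression (9) is exponentially small there.

### B. The fermionic excitation

For $0<x<1$, write $d=d_0+\tilde d$. The Hartree term raises the $a$ atoms by $g_{ad}n_d$ and leaves the $b$ atoms unchanged. This replaces the splitting $\Delta_2^2/\eta=8\pi a_cn_d$ of the two low-lying branches found in Ref. [6]. It does not change the pair-breaking threshold $2\Delta$.

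The gap itself has one further contribution of order $\zeta$. In a one-loop anomalous self-energy, the $b$ leg must end on a $g$ vertex. The only such diagram linear in $g_{ad}$ has the $a$ leg on the vertex $g_{ad}d_0\,\psi_a^\dagger\tilde d\,\psi_a$.

Insert Eq. (16) for $\tilde d$. The direct contraction has $\mathbf q=0$ and belongs to the condensate. The exchange contraction is

$$\psi^\dagger_{a\mathbf p}\psi_{b,-\mathbf k}\psi_{a\mathbf p}\psi_{a\mathbf k}\to-\Theta(k_o-p)\,\psi_{b,-\mathbf k}\psi_{a\mathbf k}.$$

Adding it to the bare pairing term gives, at $k=k_o$,

$$\Delta=gd_0\Big[1-g_{ad}\int_{p<k_o}\mathcal D(\mathbf p,-\mathbf k)\Big]=gd_0\Big[1+\frac3\pi(2\ln2-1)\,k_oa_{ad}\Big].\tag{22}$$

The integral is done in Appendix B. Its singularity at $\mathbf p=\mathbf k$ is integrable. The gap and the Bogoliubov dressing of $\tilde d$ modify only a vanishing part of the integration domain, so they do not affect this order. Corrections that involve no $g_{ad}$ are common to both models.

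Combining Eqs. (20) and (22),

$$\boxed{\,\ln\frac{\Delta^{(3)}}{\Delta^{(4)}}=\frac{3k_Fa_{ad}}\pi\sqrt x\left[\frac{1-2y}{8(1-y)}+2\ln2-1\right]}\tag{23}$$

The mean field gives only the first term, with $a_{ad}$ replaced by $8a_c/3$. It predicts a reduced gap for $y>1/2$. Equation (23) shows that the gap is enhanced up to $y=0.80$, so the mean-field sign is wrong between these values.

### C. The transition temperature on the BCS side

For $x>1$ the gas is weakly coupled. The lowest-order pairing vertex on the Fermi surface is $\Gamma_0=g^2\mathcal D_0$, with $\mathcal D_0=-1/(\delta-k_F^2)$, and

$$\ln T_c=\frac1{\nu\Gamma}+\text{const},$$

where $\Gamma$ is the $s$-wave vertex. Terms of order $g^4$, including the Gor'kov–Melik-Barkhudarov correction [16], fix the constant. They are the same in both models. The leading difference is of order $g^2g_{ad}$.

By Eq. (16) and the antisymmetry of the two $a$ operators,

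$$d\,\psi_a=\frac g2\int_{\mathbf p_1\mathbf p_2\mathbf p_3}\big[\mathcal D(\mathbf p_1,\mathbf p_3)-\mathcal D(\mathbf p_2,\mathbf p_3)\big]\,\psi_{b\mathbf p_3}\psi_{a\mathbf p_1}\psi_{a\mathbf p_2}\,e^{i(\mathbf p_1+\mathbf p_2+\mathbf p_3)\cdot\mathbf r}.\tag{24}$$

The term $g_{ad}(d\psi_a)^\dagger(d\psi_a)$ is therefore a three-atom interaction. Closing one $a$ line in the Fermi sea gives the correction to the vertex for $(\mathbf k,-\mathbf k)\to(\mathbf k',-\mathbf k')$:

$$\Gamma_1=g^2g_{ad}\int_{p<k_F}\big[\mathcal D_0-\mathcal D(\mathbf p,-\mathbf k)\big]\big[\mathcal D_0-\mathcal D(\mathbf p,-\mathbf k')\big].\tag{25}$$

Its four terms exhaust the diagrams of this order. The incoming $a$ leg can end either on a $g$ vertex or on the $g_{ad}$ vertex, and so can the outgoing leg. The term $\mathcal D_0^2$ is the level shift retained by the mean field. The other three exchange the paired $a$ atom with one from the sea.

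The remaining contractions give an $a$–$a$ interaction and self-energies of relative order $\gamma\zeta$. They change $\ln T_c$ by at most $O(\zeta)$, whereas Eq. (25) changes it by $O(\zeta/\gamma)$.

Average Eq. (25) over the directions of $\mathbf k$ and $\mathbf k'$, and use $\ln(T_c^{(3)}/T_c^{(4)})=-\bar\Gamma_1/\nu\Gamma_0^2$. Since $g_{ad}n/\nu g^2=k_F^2R^*a_{ad}/4$, we obtain

$$\boxed{\,\ln\frac{T_c^{(3)}}{T_c^{(4)}}=-\frac14k_F^2R^*a_{ad}\,F(x)=-0.295\,k_F^2R^*a_c\,F(x)\,}\tag{26}$$

with

$$F(x)=3\int_0^1dt\,t^2\left[1-\frac{x-1}t\ln\frac{4x-(1-t)^2}{4x-(1+t)^2}\right]^2 .\tag{27}$$

The zero-temperature gap is multiplied by the same factor, because $\Delta/T_c$ has its BCS value at weak coupling.

Appendix B shows that $F$ decreases monotonically from $F(1^+)=1$, and that

$$\frac{51}{140\,x^2}\le F(x)\le\frac{51}{140\,(x-\frac12)^2}.\tag{28}$$

The exponent in Eq. (26) is of order $\zeta/\gamma$. The effect on $T_c$ can therefore be large however small $E_F/\eta$ is. It is nevertheless much weaker than Eq. (10) predicts. At $\delta=4E_F$, the bound (28) shows that the mean-field exponent is too large by a factor of more than 13.

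The cancellation at large $x$ has a simple origin. A far-detuned molecule acts as the local operator $\psi_b\psi_a$. Then $d\psi_a\propto\psi_b\psi_a\psi_a$, which vanishes.

For the general interaction of Sec. IV C, Eq. (25) holds with $a_{ad}\to a_{ad}+a_{bd}$. The lowest-order vertex becomes $\Gamma_0=4\pi(a_r+a_{\rm bg})$, with $a_r=\mathcal D_0/R^*$. Provided $\Gamma_0$ is attractive and not close to a zero, Eq. (26) is then also multiplied by $a_r^2/(a_r+a_{\rm bg})^2$.

## VI. The collective mode

At zero temperature, Galilean invariance gives the sound velocity $c_s^2=(n/2)\,\partial^2e/\partial n^2$. For $0<x<1$, Eq. (18) pins $n_o$ at zeroth order, so added atoms enter the condensate. At leading order we need only $\partial^2e/\partial n_d^2$.

At order $g^2$, the only term that depends on $n_d$ is the BCS pairing energy. It adds to $\partial e/\partial n_d$ the amount

$$-g^2\int_{\mathbf k}\Big(\frac1{2E_k}-\frac1{k^2}\Big)=\frac{g^2k_o}{2\pi^2}\ln\Delta+\text{const},\qquad \Delta=g\sqrt{n_d}.$$

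Together with Eq. (17) this gives

$$\frac{c_s^2}{v_F^2}=\frac{\gamma\sqrt x}{2\pi(1-y)}+\frac{k_Fa_{dd}}{6\pi},\tag{29}$$

where $v_F=k_F$.

The inter-channel coupling $g_{ad}$ drops out at this order, since its energy is linear in $n_d$. Exchange between closed-channel molecules does not drop out. It exceeds the point-boson term when $\zeta\gg\gamma$. The finite size of the molecule thus changes $c_s^2$ by a relative amount of order $\zeta/\gamma$.

## VII. Conclusion and discussion

We have determined the leading inter-channel Pauli correction in the three-species model without the mean-field approximation. Equation (15) holds at any fixed resonance width, and for the contact model it has no adjustable parameter. Equations (19), (23) and (26) evaluate the effect for a narrow resonance.

The mean field fails in two independent ways. At short distances it replaces the three-body amplitude by its Born term. At distances of order $1/k_F$ it omits exchange between the atom emitted by a molecule and the Fermi sea. Substituting the exact $a_{ad}$ into the mean-field equations repairs only the first failure.

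The results apply most directly to a Rabi-driven gas [7,8] in which one of the two coupled states interacts with the third species and forms a shallow dimer. There $\theta$ and $\eta$ are set by the drive, and $k_F^2R^*a_c=(E_F/\eta)\cot^2\theta$. At a magnetic resonance the closed-channel molecule is usually compact, so $a_{ad}+a_{bd}$ must be computed or measured separately.

Some questions remain. We have not evaluated $C$ at $k_FR^*\sim1$, where $H_0$ is itself strongly correlated, and we have not treated the out-of-sync phase mode of Ref. [6]. The expansion also does not reach $\zeta\sim1$. There the limit $\theta\to0$ contains the polarized two-species gas, which can phase separate [17].

## Appendix A: Check from the three-body equation

Take two $a$ atoms and one $b$ or $c$ atom, with total momentum zero and energy $E$. The exact atom–molecule amplitude obeys $t=W+WDt$. Here $D$ multiplies by $D(E-3q^2/4)$, products include $\int_{\mathbf q}$, and $W=W_b+W_c$ with

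$$W_b=\frac{g^2}{p^2+\mathbf p\cdot\mathbf q+q^2-E},\qquad W_c=\frac{g_c^2}{p^2+\mathbf p\cdot\mathbf q+q^2+\eta-E}.\tag{A1}$$

In the four-species model $W_c$ is absent, and the amplitude is $t_b=W_b+W_bDt_b$. The two-potential identity gives, exactly,

$$t-t_b=(1+t_bD)\,\tau\,(1+Dt_b),\qquad \tau=W_c+W_c(D+Dt_bD)\,\tau .\tag{A2}$$

Measure momenta in units of $\kappa$ in the equation for $\tau$. The quantities $g$, $\delta$ and $E$ then enter through $g^2/\kappa$, $\delta/\kappa^2$ and $E/\kappa^2$, all of which vanish with $\zeta$. Soft loop momenta contribute only a fraction $O(\zeta)$. Hence $\tau(\kappa\mathbf p,0)\to3\pi a_cA(p)$, where

$$A(p)=\frac{8/3}{p^2+1}-\int_{\mathbf q}\frac{4\pi A(q)}{(p^2+\mathbf p\cdot\mathbf q+q^2+1)\big(\sqrt{1+3q^2/4}-1\big)} .\tag{A3}$$

This is the Skorniakov–Ter-Martirosian equation, whose solution has $A(0)=1.18$ [14]. The inhomogeneous term alone gives the mean-field value $8/3$.

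For $k_F\ll q\ll\kappa$, the product $Dt_b$ falls as $q^{-4}$. The outer integrals in Eq. (A2) are therefore dominated by soft momenta, where $\tau=g_{ad}$. Thus

$$t-t_b\simeq g_{ad}\,\Phi(\mathbf p)\Phi(\mathbf p'),\qquad \Phi(\mathbf p)=1+\int_{\mathbf q}D\,t_b(\mathbf q,\mathbf p).\tag{A4}$$

The function $\Phi$ is the matrix element of $d\psi_a$ in the point-boson model. Equation (A4) is therefore first-order perturbation theory in the operator of Eq. (15), to all orders in $g$.

## Appendix B: Integrals and bounds

Put $t=p/k$ and $u=|\mathbf p+\mathbf k|^2/4k^2$. For $t\le1$ we have $0\le u\le1$. The angular averages are $\bar u=(1+t^2)/4$ and

$$L_x(t)\equiv\Big\langle\frac1{x-u}\Big\rangle=\frac1t\ln\frac{4x-(1-t)^2}{4x-(1+t)^2}.\tag{B1}$$

In Eq. (22), $\delta=k_o^2$ at leading order, so we need $L_1$:

$$\int_0^1t^2L_1\,dt=\int_0^1t\ln\frac{1+t}{1-t}\,dt-\int_0^1t\ln\frac{3+t}{3-t}\,dt=1-(3-4\ln2).\tag{B2}$$

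Hence $-\int_{p<k_o}\mathcal D=(2\ln2-1)k_o/\pi^2$.

In Eq. (25), $1-\mathcal D/\mathcal D_0=(1-u)/(x-u)$. Therefore

$$F(x)=3\int_0^1dt\,t^2\Big\langle\frac{1-u}{x-u}\Big\rangle^2,\tag{B3}$$

which is Eq. (27). For $u<1$ the ratio lies between 0 and 1, decreases with $x$, and tends to 1 as $x\to1^+$. So $F$ is decreasing and $F(1^+)=1$.

The ratio is also concave in $u$, and $\bar u\le\frac12$. Using $u\ge0$ for the lower bound and Jensen's inequality for the upper bound,

$$\frac{1-\bar u}x\le\Big\langle\frac{1-u}{x-u}\Big\rangle\le\frac{1-\bar u}{x-\frac12}.\tag{B4}$$

Finally, $3\int_0^1t^2(1-\bar u)^2dt=\frac3{16}\big(3-\frac65+\frac17\big)=\frac{51}{140}$. This proves Eq. (28).
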